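\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\gr{gr}
\newcommand\kk{\Bbbk}
\newcommand\cS{\mathcal S}
\newcommand\grp[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Auslander's Theorem by Dedekind's argument]
{Auslander's Theorem for permutation actions by Dedekind's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaddis, Kirkman, Moore, and Won showed that $A\#G\cong\End_{A^G}(A)$ for six
families of group actions on noncommutative algebras, among them all
permutation actions on $(-1)$-skew polynomial rings. We give an elementary
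proof of all six cases. An endomorphism is written as a combination of group
elements with fractional coefficients, and Dedekind's shortest relation
argument shows that the coefficients have no denominators. Pertinency,
Gelfand-Kirillov dimension, trace series, and the Cohen-Macaulay property are
not used.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Let
$G$ be a finite group of automorphisms of a $\kk$-algebra $A$, with identity
$e$, and regard $A$ as a right module over the invariant subalgebra $A^G$. The
{\sf skew group algebra} $A\#G$ consists of the sums $\sum_g a_g\#g$ with
$a_g\in A$, multiplied by the rule $(a\#g)(b\#h)=ag(b)\#gh$. Its action on $A$
gives the {\sf Auslander map}
\[
\gamma_{A,G}:A\#G\longrightarrow\End_{A^G}(A),\qquad
\gamma_{A,G}(a\#g)(b)=ag(b).
\]
This is a homomorphism of algebras, and it preserves degrees when the algebra
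and the action are graded.

\begin{thm}[Auslander \cite{A}; see {\cite[Theorem 5.15]{LW}}]
For a finite group acting linearly and without reflections on
$\kk[x_1,\dots,x_n]$, the Auslander map is bijective.
\end{thm}

Gaddis, Kirkman, Moore, and Won found analogues of this theorem for the
following algebras:
\begin{itemize}
\item the {\sf $(-1)$-skew polynomial ring} $V_n$, with generators
$x_1,\dots,x_n$ and relations $x_ix_j+x_jx_i=0$ for $i\neq j$;
\item the {\sf $(-1)$-quantum Weyl algebra} $W_n$, where instead
$x_ix_j+x_jx_i=1$ for $i\neq j$;
\item the {\sf Sklyanin algebra} $S(a,b,c)$, with generators $x_i$ and
relations
\[
r_i:=ax_{i+1}x_{i+2}+bx_{i+2}x_{i+1}+cx_i^2=0\qquad(i\in\mathbb Z/3);
\]
\item the {\sf down-up algebra} $A(-2,-1)$, with generators $x,y$ and
relations saying that both of them anticommute with $xy+yx$.
\end{itemize}
Permutations act by $\sigma(x_i)=x_{\sigma(i)}$, and a {\sf weighted
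permutation} may also rescale the generators. Fix a primitive cube root of
unity $\xi$ and put
\[
a'=\xi a+\xi^2b+c,\qquad b'=\xi^2a+\xi b+c,\qquad c'=a+b+c.
\]
We call $S(a,b,c)$ {\sf generic} if $a'b'c'(a'^3-b'^3)\neq0$, which is the
hypothesis of \cite[Theorem 5.2]{GKMW}. Our purpose is to give a short proof
of their main result.

\begin{thm}[{\cite[Theorem 3]{GKMW}}]\label{thm.all}
The map $\gamma_{A,G}$ is an isomorphism in each of these cases:
\begin{enumerate}
\item $A=V_n$ and $G\leq\cS_n$ (Theorem \ref{thm.perm}),
\item $A=W_n$ and $G\leq\cS_n$ (Theorem \ref{thm.perm}),
\item $A=S(1,1,-1)$ and $G\leq\cS_3$ (Theorem \ref{thm.perm}),
\item $A=A(-2,-1)$ and $G$ is a finite group of weighted permutations
(Theorem \ref{thm.downup}),
\item $A=S(a,b,c)$ is generic and $G=\grp{(1~2~3)}$ (Theorem \ref{thm.skl}),
\item $A=V_4$ and $G\leq\grp{-I_4,(1~3)(2~4)}$ (Theorem \ref{thm.signed}).
\end{enumerate}
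\end{thm}

The proof in \cite{GKMW} rests on a criterion of Bao, He, and Zhang
\cite[Theorem 0.3]{BHZ1}. For a graded action on a noetherian,
Artin-Schelter (AS) regular, Cohen-Macaulay algebra of Gelfand-Kirillov (GK)
dimension at least two, it says that $\gamma_{A,G}$ is bijective exactly when
factoring $\sum_g1\#g$ out of $A\#G$ lowers the GK dimension by at least two.
This drop is called the {\sf pertinency}, and it is estimated in \cite{GKMW} by
constructing elements of the ideal generated by $\sum_g1\#g$.

More general theorems have since appeared. Zhu \cite{Z} treated group actions
with trivial homological determinant on PI AS regular algebras, using
dualizing complexes and maximal orders, and Sciandra \cite{S} removed the PI
hypothesis using local cohomology. Li and Zhu \cite[Theorem 3.7]{LZ} showed, by
a short argument with trace series, that the pertinency is at least the
reflection number. Theirs is the shortest earlier route to
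Theorem~\ref{thm.all} that we know. It requires the criterion of \cite{BHZ1},
regularity and the Cohen-Macaulay property for each graded algebra, the
rationality of trace series and their relation to GK dimension, a check that
the groups contain no reflections, and a transfer from $V_n$ to the ungraded
algebra $W_n$.

The proof below does not reach that generality, but it works directly with the
map $\gamma_{A,G}$. In Section~\ref{sec.rel} we use linear algebra over the
division ring of fractions $Q$ to reduce the problem to showing that the
elements of $G$ satisfy no linear relation with coefficients in $Q/A$. A
shortest such relation is then ruled out by central elements in
Section~\ref{sec.perm}, which proves (1)--(3), and by semi-invariants in
Section~\ref{sec.weights}, which proves (4)--(6). Apart from textbook algebra,
we need only the following basic fact, and only in (3) and (5).

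\begin{thm}[Artin, Tate, and Van den Bergh \cite{ATV1,ATV2}]\label{thm.atv}
If $abc\neq0$ and $a^3,b^3,c^3$ are not all equal, then $A=S(a,b,c)$ is a
noetherian domain and is AS regular of dimension three. In particular,
$\Ext^1_A(\kk,A)=0$.
\end{thm}

Several of the ideas are borrowed. Shortening a relation is the device in
Dedekind's lemma on the independence of automorphisms. Passing to fractions and
then excluding poles is the strategy of the commutative theory
\cite[Chapter 5]{LW}, and the linear algebra in Lemma~\ref{lem.crit} is a form
of the Jacobson-Bourbaki argument from the Galois theory of division rings.
From \cite{GKMW} we take the use of the central squares $x_i^2$, of the
differences $x_i-x_j$, and of relatively prime central elements. The
shortening step in Theorem~\ref{thm.perm} is the counterpart of their
commutator step, which they trace to Brown and Lorenz \cite{BL}. The filtration
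of the down-up algebra and the coordinates on the Sklyanin algebra are also the
ones used in \cite{GKMW}. We do not revisit their further results on exact
pertinencies and isolated singularities.

\section{Linear relations among automorphisms}
\label{sec.rel}

In this section $A$ is a noetherian domain with division ring of fractions
$Q\neq A$, and $G$ is a finite group of automorphisms of $A$. A
{\sf $G$-relation} is a family $(m_g)_{g\in G}$ of elements of the right
$A$-module $Q/A$ such that
\begin{equation}\label{eq.rel}
\sum_{g\in G}m_g\,g(b)=0\qquad\text{for all }b\in A.
\end{equation}

\begin{lemma}\label{lem.crit}
If every $G$-relation is zero, then $\gamma_{A,G}$ is an isomorphism.
\end{lemma}

\begin{proof}
The hypothesis says that if an operator $\sum_gq_gg$ with $q_g\in Q$ maps $A$
into $A$, then every $q_g$ lies in $A$. If the operator vanishes on $A$, then
so do all its left multiples, so $Qq_g\subseteq A$ and hence $q_g=0$. Thus the
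maps $g:A\to Q$ are left linearly independent over $Q$. In particular,
$\gamma_{A,G}$ is injective.

Let $\varphi\in\End_{A^G}(A)$. We claim that for finitely many $b_i\in A$ and
$c_i\in Q$,
\[
\sum_ig(b_i)c_i=0\ \text{ for all }g\in G
\quad\Longrightarrow\quad\sum_i\varphi(b_i)c_i=0.
\]
Clearing denominators on the right, we may assume that $c_i\in A$. The
equations on the left give $\sum_ib_i\,g(c_ia)=0$ for all $g\in G$ and
$a\in A$. Sum over $g$ and apply $\varphi$. Since $\sum_gg(c_ia)\in A^G$, we
obtain
\[
\sum_g\Big(\sum_i\varphi(b_i)g(c_i)\Big)g(a)=0\qquad\text{for all }a\in A.
\]
By independence the coefficient of $e$ vanishes, which is the claim.

It follows that $(g(b))_{g\in G}\mapsto\varphi(b)$ extends to a linear
functional on the right $Q$-vector space $Q^{|G|}$. In other words,
$\varphi=\sum_gq_gg$ for some $q_g\in Q$. By hypothesis every $q_g$ lies in
$A$, so $\gamma_{A,G}$ is surjective.
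\end{proof}

If a nonzero $G$-relation exists, choose one whose support
$\Sigma=\{g:m_g\neq0\}$ has as few elements as possible. Replacing $b$ by
$h^{-1}(b)$ in \eqref{eq.rel} moves the support to $\Sigma h^{-1}$, so we may
arrange that $e\in\Sigma$. We call the result a {\sf shortest relation}. Taking
$b=1$ shows that $\Sigma\neq\{e\}$. By Lemma~\ref{lem.crit}, it suffices in
each case to show that a shortest relation cannot exist.

Call a subset $E\subseteq A$ {\sf coprime} if it annihilates no nonzero element
of $Q/A$, that is, if $q\in Q$ and $qE\subseteq A$ imply $q\in A$. Note that
$E$ is coprime whenever the right ideal $EA$ contains a coprime set.

\section{\texorpdfstring{$(-1)$}{(-1)}-skew polynomials and other Clifford
algebras}
\label{sec.perm}

In this section we treat $A=V_n$, $W_n$, and $S(1,1,-1)$ together, with $n=3$
in the last case. The defining relations are $x_ix_j+x_jx_i=c_{ij}$ for
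$i\neq j$, where $c_{ij}$ is respectively $0$, $1$, or $x_k^2$ with
$\{i,j,k\}=\{1,2,3\}$.

The squares $t_i=x_i^2$ are central. Indeed, $[t_i,x_j]=[x_i,c_{ij}]$, which is
zero in the first two cases. In the third case it reads
$[t_i,x_j]=-[t_k,x_i]$, and three applications give $[t_i,x_j]=-[t_i,x_j]$.
Hence $A$ is the Clifford algebra over the polynomial ring
$T=\kk[t_1,\dots,t_n]$ defined by $x_i^2=t_i$ and $x_ix_j+x_jx_i=c_{ij}$. By
the basis theorem for Clifford algebras \cite[\S9, no.~3]{Bo}, it is a free
$T$-module on the monomials $x_{i_1}\cdots x_{i_r}$ with $i_1<\dots<i_r$. In
particular, $A$ is noetherian. It is also a domain: $V_n$ is a skew polynomial
ring, $\gr W_n=V_n$, and Theorem~\ref{thm.atv} covers $S(1,1,-1)$.

\begin{lemma}\label{lem.coprime}
Two relatively prime nonzero polynomials $s,t\in T$ form a coprime subset of
$A$.
\end{lemma}

\begin{proof}
Suppose that $qs,qt\in A$. Since $(qs)t=(qt)s$, each coordinate of $qs$ in a
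$T$-basis of $A$ is divisible by $s$. Thus $qs\in As$, and $q\in A$.
\end{proof}

\begin{theorem}\label{thm.perm}
Let $A$ be $V_n$, $W_n$, or $S(1,1,-1)$. Then $\gamma_{A,G}$ is an isomorphism
for every $G\leq\cS_n$.
\end{theorem}

\begin{proof}
Suppose that $(m_g)$ is a shortest relation, with support $\Sigma$. Let
$h\in\Sigma$ and $1\leq i\leq n$. Replace $b$ by $t_ib$ in \eqref{eq.rel}, and
subtract \eqref{eq.rel} multiplied by the central element $t_{h(i)}$. This
gives
\[
\sum_gm_g\,(t_{g(i)}-t_{h(i)})\,g(b)=0\qquad\text{for all }b\in A.
\]
The new relation is supported in $\Sigma\setminus\{h\}$, so it is zero. In
particular,
\[
m_e\,(t_i-t_{h(i)})=0\qquad\text{for all }h\in\Sigma\text{ and all }i.
\]
Differences $t_i-t_j$ belonging to distinct pairs $\{i,j\}$ are relatively
prime, and $m_e\neq0$. By Lemma~\ref{lem.coprime}, all the pairs $\{i,h(i)\}$
with $h\in\Sigma$ and $h(i)\neq i$ therefore coincide. Thus
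$\Sigma=\{e,(i~j)\}$ for some $i\neq j$.

Now $b=1$ in \eqref{eq.rel} gives $m_{(i~j)}=-m_e$, and then $b=x_i$ gives
$m_e(x_i-x_j)=0$. So $m_e$ is annihilated by both
\[
t_i-t_j\qquad\text{and}\qquad(x_i-x_j)^2=t_i+t_j-c_{ij}.
\]
These polynomials are relatively prime, which contradicts
Lemma~\ref{lem.coprime}.
\end{proof}

\begin{remark}
We never divided by $|G|$, so for $V_n$ and $W_n$ the proof is valid over any
field of characteristic different from two. Modular permutation actions were
treated earlier, by a GK dimension estimate, in \cite{CLW}.
\end{remark}

\section{Weighted and cyclic actions}
\label{sec.weights}

In the remaining cases we shorten a relation by twisting it with a character.
For a subgroup $H\leq G$ and a homomorphism $\chi:H\to\kk^\times$, the space of
{\sf semi-invariants of weight $\chi$} is
\[
A_\chi=\{u\in A:h(u)=\chi(h)u\text{ for all }h\in H\}.
\]

\begin{lemma}\label{lem.weights}
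Let $A$ and $G$ be as in Section~\ref{sec.rel}. Suppose that every nontrivial
subgroup $H\leq G$ has a character $\chi\neq1$ for which $A_\chi$ is coprime.
Then $\gamma_{A,G}$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that $(m_g)$ is a shortest relation, with support $\Sigma$, and choose
$\chi$ for $H=\grp{\Sigma}$. For $u\in A_\chi$, replacing $b$ by $bu$ in
\eqref{eq.rel} gives $\big(\sum_{g\in\Sigma}\chi(g)m_g\,g(b)\big)u=0$. As
$A_\chi$ is coprime, $(\chi(g)m_g)$ is a $G$-relation. Its difference with
$(m_g)$ is supported in $\Sigma\setminus\{e\}$ and so is zero. Then $\chi=1$ on
$\Sigma$, and hence on $H$, a contradiction.
\end{proof}

\subsection{The down-up algebra}

Let $A=A(-2,-1)$ and $z=xy+yx$. Then $A$ is presented by $yx=z-xy$, $zx=-xz$,
and $zy=-yz$. Both reductions of the only overlap $zyx$ give $z^2-xyz$, so the
monomials $x^iy^jz^k$ form a basis by the diamond lemma \cite{Be}. Filter $A$
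by giving each of $x,y,z$ degree one, and write $\bar a$ for the leading form
of $a$. Then $\gr A=V_3$ with $(\bar x,\bar y,\bar z)=(x_1,x_2,x_3)$. In
particular, $A$ is a noetherian domain.

\begin{lemma}\label{lem.lift}
Let $u,v\in A$ be nonzero. If $\{\bar u,\bar v\}$ is coprime in $V_3$, then
$\{u,v\}$ is coprime in $A$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $v$ annihilate a nonzero class in $Q/A$. Represent it by
$s^{-1}a$, where $s,a\in A$ and $\deg a$ is as small as possible. From
$au,av\in sA$ we get $\bar a\bar u,\bar a\bar v\in\bar sV_3$, so
$\bar s^{-1}\bar a\in V_3$. Thus $\bar a=\bar s\bar r$ for some $r\in A$. Now
$s^{-1}(a-sr)$ represents the same class and $\deg(a-sr)<\deg a$, a
contradiction.
\end{proof}

A weighted permutation sends $(x,y)$ either to $(\lambda x,\mu y)$, in which
case we call it {\sf diagonal}, or to $(\lambda y,\mu x)$. In both cases it
sends $z$ to $\lambda\mu z$. Every graded automorphism of $A$ has one of these
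forms \cite[Proposition 1.1]{KK}, so the next result covers all finite groups
of graded automorphisms.

\begin{theorem}\label{thm.downup}
If $G$ is a finite group of weighted permutations of $A=A(-2,-1)$, then
$\gamma_{A,G}$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $H\leq G$ have order $N>1$. If $H$ is diagonal, we may assume by symmetry
that the weight $\chi$ of $x$ is nontrivial. Then $u=x$ and $v=y^{N-1}z$ lie in
$A_\chi$. Up to sign, $\bar u^2=t_1$ and $\bar v^2=t_2^{N-1}t_3$.

Otherwise $N$ is even, and we let $\chi$ be $1$ on the diagonal elements of $H$
and $-1$ on the others. Choose $\sigma\in H$ with $\sigma(x)=\lambda y$, and
put
\[
u=x^N-\sigma(x^N)=x^N-\lambda^Ny^N,\qquad v=(xy-yx)z^{N-1}.
\]
The diagonal elements of $H$, including $\sigma^2$, fix $x^N$ and $y^N$, so
$u\in A_\chi$. If $z$ has weight $\delta$, then $xy-yx$ has weight $\chi\delta$
and $\delta^N=1$, so $v\in A_\chi$. Here
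$\bar u^2=(t_1^{N/2}-\lambda^Nt_2^{N/2})^2$ and
$\bar v^2=\pm4t_1t_2t_3^{N-1}$.

In either case $\bar u^2$ and $\bar v^2$ are relatively prime elements of $T$.
By Lemmas \ref{lem.coprime} and \ref{lem.lift}, $A_\chi$ is coprime, and
Lemma~\ref{lem.weights} applies.
\end{proof}

\subsection{The cyclic action on a Sklyanin algebra}

Let $A=S(a,b,c)$ be generic. The element $X_k=\sum_i\xi^{ki}x_i$ is an
eigenvector of $(1~2~3)$ with eigenvalue $\xi^{-k}$. Substituting
$x_i=\frac13\sum_k\xi^{-ki}X_k$ in the free algebra gives
\[
3\sum_i\xi^{\ell i}r_i
=\sum_{j+k=\ell}(a\xi^{k-j}+b\xi^{j-k}+c)X_jX_k\qquad(\ell\in\mathbb Z/3).
\]
So in the generators $(X,Y,Z)=(X_1,X_2,X_0)$ the defining relations are
\begin{gather*}
a'XY+b'YX+c'Z^2=0,\qquad a'YZ+b'ZY+c'X^2=0,\\
a'ZX+b'XZ+c'Y^2=0.
\end{gather*}
Thus $A\cong S(a',b',c')$, to which Theorem~\ref{thm.atv} applies. We write
$A_d$ for the component of degree $d$. The calculation below is a one-sided
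version of the one in \cite[Theorem 5.2]{GKMW}.

\begin{theorem}\label{thm.skl}
If $A=S(a,b,c)$ is generic and $G=\grp{(1~2~3)}$, then $\gamma_{A,G}$ is an
isomorphism.
\end{theorem}

\begin{proof}
Let $\chi$ be the weight of $X$. The graded right ideal $I=A_\chi A$ contains
$Z^iX$ and $Z^iY^2$ for all $i\geq0$. Modulo $I$, the first two relations give
\[
Z^iYX\equiv-\frac{c'}{b'}Z^{i+2},\qquad Z^iYZ\equiv-\frac{b'}{a'}Z^{i+1}Y.
\]
The span of the $Z^i$ and $Z^iY$ in $A/I$ is therefore closed under right
multiplication by $X$, $Y$, and $Z$, so it is all of $A/I$. Moreover,
\[
0=Y(a'XY+b'YX+c'Z^2)\equiv\frac{c'(b'^3-a'^3)}{a'^2b'}\,Z^2Y.
\]
Hence $Z^2Y\in I$. Multiplying on the right by $X$ and by $Z$ gives
$Z^4,Z^3Y\in I$, so $A_4\subseteq I$.

The set $A_1$ is coprime. Indeed, if $q\notin A$ and $qA_1\subseteq A$, then
$A+\kk q$ is a torsion-free, hence nonsplit, extension of $\kk$ by $A$, whereas
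$\Ext_A^1(\kk,A)=0$. Applying this four times shows that $A_4=(A_1)^4$ is
coprime. So $A_\chi$ is coprime, and Lemma~\ref{lem.weights} applies.
\end{proof}

\subsection{Signed permutations of \texorpdfstring{$V_4$}{V4}}

In the last case, linear semi-invariants suffice.

\begin{theorem}\label{thm.signed}
If $G\leq\grp{-I_4,(1~3)(2~4)}$, then $\gamma_{V_4,G}$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $H\leq G$ be nontrivial. For each sign, $x_1\pm x_3$ and $x_2\pm x_4$ are
semi-invariants of a common weight $\chi_\pm$. These four elements generate
$V_4$, so $\chi_+$ or $\chi_-$ is nontrivial on $H$. For either sign the two
squares are $t_1+t_3$ and $t_2+t_4$, which are relatively prime. Now apply
Lemmas \ref{lem.coprime} and \ref{lem.weights}.
\end{proof}

\end{document}
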